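# Stable Compressed Sensing within a Polynomial Gap of the Rényi Information Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we show that the Rényi information dimension (RID) of a discrete–continuous source can be approached at a polynomial cost in block length, decoding time and noise amplification simultaneously. More precisely, for a mildly regular i.i.d. source of RID $\delta$ and every $N\ge \mathrm{poly}(1/\epsilon)$, we construct a deterministic sensing matrix with at most $(\delta+\epsilon)N$ rows, based on a cascade of partial Hadamard matrices. Its decoder uses $N\,\mathrm{poly}(\log N,1/\epsilon)$ operations. With probability at least $1-1/N$, it recovers the signal exactly from noiseless measurements and amplifies arbitrary noise by at most $\exp(O(\log^2(1/\epsilon)))$. With $\mathrm{poly}(1/\epsilon)$ random numbers in the construction, the amplification drops to $\mathrm{poly}(1/\epsilon)$, which is optimal up to the exponent. In contrast, we prove that i.i.d. Gaussian matrices force an amplification of $\exp(\Omega(1/\epsilon))$, whatever the decoder. We also extend the deterministic construction to two terminals.

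## I. Introduction

The *Rényi information dimension* (RID) of a real random variable $X$ is
$$d(X)=\lim_{q\to\infty}\frac{H(\lfloor qX\rfloor)}{\ln q}.$$
For a mixture of a discrete and an absolutely continuous law, it equals the weight of the continuous part [1]. Wu and Verdú [2], [3] proved that, to first order, $d(X)N$ linear measurements are necessary and sufficient to recover $N$ independent copies of such an $X$.

Haghighatshoar and Abbe [4] sought a counterpart of polar codes [5] for this limit, that is, deterministic matrices with a low-complexity decoder. They showed that the Hadamard transform polarizes the RID with the pattern of an erasure channel, and they left the recovery problem open.

Working at the rate $d(X)+\epsilon$ has three costs: the block length, the decoding time, and the factor by which the decoder amplifies noise. For binary polar codes the first two are polynomial in $1/\epsilon$ [6], [7], which distinguishes them from codes obtained by exhaustive search on short blocks. The third cost is specific to real signals. It determines the precision to which the measurements must be taken, and the bound for it in [3] is exponential in $1/\epsilon$.

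In this paper, we make all three costs polynomial. We also give a fully deterministic construction in which the first two are polynomial and the third is quasi-polynomial. This construction uses the discrete coordinates of one part of the signal as an actual erasure channel, which carries the measurements of the remaining part. Our matrices differ from those of [4], and we do not address Conjecture 1 of that paper, which concerns its particular matrices.

### A. Notation

Logarithms are natural unless a base is shown, and $h_2$ is the binary entropy function. We write $\|\cdot\|$ for the Euclidean and operator norms. For a matrix $\mathsf A$, the submatrices with columns and with rows in a set $\mathcal T$ are $\mathsf A_{\mathcal T}$ and $\mathsf A[\mathcal T]$. Its pseudoinverse is $\mathsf A^+$, and $\sigma_{\min}(\mathsf A)=\min_{\|v\|=1}\|\mathsf Av\|$. The Sylvester–Hadamard matrix of order $K$ is $\mathsf H_K$. Design parameters are rational. Decoding time counts arithmetic operations and comparisons of real numbers.

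### B. Reminder on Earlier Constructions

Wu and Verdú [3] showed that Gaussian matrices of rate $d(X)+\epsilon$ admit a decoder with Lipschitz constant $\exp(O(1/\epsilon))$. That decoder is not efficient.

Spatially coupled random matrices, proposed for this purpose by Krzakala et al. [8] and analyzed by Donoho, Javanmard and Montanari [9], reach the RID with a message passing decoder that tolerates noise. The result also covers singular sources. It bounds the mean square error as $N\to\infty$ and does not quantify the dependence on $\epsilon$.

On the deterministic side, Li, Mahdavifar and Kang [10] showed that polarized matrices reach the RID under exhaustive decoding. Yuan et al. [11] obtained a successive cancellation decoder whose $O(N\log N)$ steps operate on probability distributions. Both guarantees are for noiseless measurements.

Several of our ingredients have a history. Geometrically decaying amplitudes were combined with successive decoding by Fletcher, Rangan and Goyal [12] and by Joseph and Barron [13]. Cascades of erasure codes of shrinking lengths appear in [14], and our passage from short to long blocks is a concatenation in the sense of Forney [15]. The spectrum of a random subframe, which enters in Section IV, was studied in [16]–[18].

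## II. Nonsingular Sources and Stable Recovery

A source $X$ is *nonsingular* if its law is a mixture of a discrete law $p_d$ and an absolutely continuous law $p_c$. We assume $H(\lfloor X\rfloor)<\infty$, so that the weight of $p_c$ is $d(X)$. We denote by $X_1^N$ a vector of $N$ independent copies of $X$.

**Definition 1.** Let $B\ge1$. A nonsingular source is *$B$-regular* if it has at most $B$ atoms, these are at least $1/B$ apart, $p_c$ has a density bounded by $B$, and $\mathbb EX^4\le B$.

For example, the Bernoulli–Gaussian source, which is standard normal with probability $\delta$ and zero otherwise, is $3$-regular. If $\Lambda$ is the set of atoms of a $B$-regular source, then
$$\mathbb P[\,0<\operatorname{dist}(X,\Lambda)\le t\,]\le 2B^2t .\tag{1}$$

**Definition 2.** Given a matrix $\mathsf A$ and a decoder $\mathrm{Dec}$, a vector $x$ is *$L$-stable* if
$$\|\mathrm{Dec}(\mathsf Ax+e)-x\|\le L\|e\|\qquad\text{for every vector } e.$$

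Our theorems normalize $\|\mathsf A\|\le 1$, so $L$ cannot be improved by rescaling. A stable vector is recovered exactly when $e=0$. The noise may depend on the signal, and the decoder is not told its size.

## III. Summary of the Results

We first explain the idea with two layers. Suppose that each coordinate is zero with probability $1-\delta$ and of order one otherwise. Split the signal into a part $x^{(1)}$ of length $n$ and a part $x^{(2)}$ of length slightly less than $(1-\delta)n$, and measure
$$y=x^{(1)}+w\,\mathsf Ex^{(2)},$$
where $\mathsf E$ is a tall matrix and $w$ is small. The large entries of $y$ reveal the support of $x^{(1)}$. The other entries are samples of $w\mathsf Ex^{(2)}$. If $\mathsf E$ corrects a fraction $\delta$ of random erasures, we obtain $x^{(2)}$, and then $x^{(1)}$ by subtraction.

The vector $x^{(2)}$ need not be sparse, so it may itself consist of measurements of a longer signal. Iterating, $n$ measurements serve almost $n\sum_{j\ge0}(1-\delta)^j=n/\delta$ coordinates. A gap $\epsilon$ requires only $O(\ln(1/\epsilon))$ layers. This leads to our first result.

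**Theorem 1 (Deterministic matrices).** *Fix $\delta\in(0,1)$ and $B\ge1$. There is a constant $c=c(\delta,B)$ with the following property. For every $\epsilon\in(0,\frac12]$ and $N\ge c\,\epsilon^{-21}$, a deterministic algorithm computes from $(\delta,B,\epsilon,N)$, in time $N^c$, a matrix $\mathsf A$ with $N$ columns, at most $(\delta+\epsilon)N$ rows, and $\|\mathsf A\|\le1$.*

*For every $B$-regular source with $d(X)\le\delta$, there is a decoder that knows only the locations of the atoms and uses $N(\epsilon^{-1}\ln N)^c$ operations, such that with probability at least $1-1/N$ the vector $X_1^N$ is $L$-stable for*
$$L=\exp\big(c\ln^2(1/\epsilon)\big).$$

*For an arbitrary nonsingular source with $d(X)\le\delta$, the same rate and probability hold with some $L$ independent of $N$. In that case the matrix and the constants in the running times may depend on the source and on $\epsilon$.*

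With some randomness, in an amount independent of $N$, the last cost also becomes polynomial.

**Theorem 2 (Polynomial noise amplification).** *For $B$-regular sources, Theorem 1 holds with $L=\epsilon^{-c}$ if the construction is also given a suitable table of at most $\epsilon^{-c}$ real numbers. One table serves all $N$. For each such source, a table of independent standard normal variables is suitable with probability at least $1/2$.*

Taking $\epsilon$ of order $N^{-1/21}$ gives $\delta N+O(N^{20/21})$ measurements, polynomial decoding time, and polynomial noise amplification. We have not tried to optimize the exponents.

In Section VI we treat two terminals. In Section VII we show that, for the Bernoulli–Gaussian source, every matrix needs $L\ge\sqrt{(1-\delta)/\epsilon}$ and Gaussian matrices need $L\ge\exp(\Omega(1/\epsilon))$.

## IV. Erasure Correction with Hadamard Matrices

We need tall matrices that remain well conditioned, and not merely of full rank, after random erasures. We select Hadamard columns by a partial spread, as in Dillon [19].

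Let $q$ be a power of two and $K=q^2$. The rows and columns of $\mathsf H_K$ are indexed by binary vectors, which we identify additively with the plane $\mathbb F_q^2$. For $1\le r\le q$, let $\Omega$ be the union of $r$ lines through the origin, with the origin removed. Set
$$\mathsf F=\frac1q(\mathsf H_K)_\Omega,\qquad \rho=\frac{|\Omega|}{K}=\frac{r(q-1)}{q^2}.$$
The columns of $\mathsf F$ are orthonormal.

**Lemma 3.** *Let $\eta>0$, and let $\mathcal T$ contain each of the $K$ row indices independently with probability $p\le1-\rho-2\eta$. Then*
$$\mathbb P\big[\sigma_{\min}(\mathsf F[\mathcal T^c])<\eta/2\big]\le K e^{-\eta^3q/2}.$$

*Proof.* See Appendix A. ∎

## V. Construction of the Sensing Matrices

### A. Basic Definitions

Throughout this section, $\eta$ is smaller than a constant depending on $\delta$ (and on $B$ in Section V-C), and $\delta+8\eta<1$. We first work with blocks whose length is polynomial in $1/\eta$.

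**Definition 3.** A *core with constant $L\ge1$* for a source $X$ consists of an $m\times n$ matrix of norm at most $1$ and a decoder using $\eta^{-O(1)}$ operations, such that $n\le\eta^{-17}$, $m\le(\delta+6\eta)n$, and $X_1^n$ is $L$-stable with probability at least $1-\eta^4$.

### B. The Hadamard Cascade

Let $a\in(0,1]$, and let $\Lambda$ be a finite set whose points are at least $a$ apart. Assume that
$$\mathbb P[X\notin\Lambda]\le\delta+\eta,\qquad \mathbb P\big[\,|X|>1/a\ \text{ or }\ 0<\operatorname{dist}(X,\Lambda)<a\,\big]\le\eta^{15}.\tag{2}$$
For a $B$-regular source with $d(X)\le\delta$, (1) and Markov's inequality allow us to take the set of all atoms and $a=\eta^{15}/(3B^2)$. For any nonsingular source with $d(X)\le\delta$, condition (2) holds if $\Lambda$ contains enough atoms and $a$ is then chosen small enough.

Let $q$ be the least power of two with $q\ge\eta^{-4}$, and let $r=\lfloor(1-\delta-3\eta)q\rfloor$. The matrix $\mathsf F$ of Section IV then has
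$$1-\delta-4\eta\le\rho\le1-\delta-3\eta .$$
Put $J=\lceil\delta^{-1}\ln(1/\eta)\rceil$ and
$$n_1=K\lceil J/\eta\rceil,\qquad n_{j+1}=K\lfloor\rho n_j/K\rfloor,\qquad n=n_1+\dots+n_J .$$
Let $\mathsf E_j$ consist of the first $n_{j+1}$ columns of the block diagonal matrix with $n_j/K$ copies of $\mathsf F$. Let $w$ be the largest power of two not exceeding $a^2/(8\sqrt n)$.

Split $x\in\mathbb R^n$ into layers $x^{(j)}\in\mathbb R^{n_j}$, some of which may be empty, and define
$$s^{(J)}=x^{(J)},\qquad s^{(j)}=x^{(j)}+w\mathsf E_js^{(j+1)},\qquad \Phi x=s^{(1)}.\tag{3}$$
Thus $\Phi=[\mathsf I,\ w\mathsf E_1,\ w^2\mathsf E_1\mathsf E_2,\ \dots]$ and $\|\Phi\|\le2$.

The decoder starts from $\hat s^{(1)}=\Phi x+e$. For $j=1,\dots,J-1$, it performs three steps.

1. Erase the set $\hat{\mathcal T}$ of entries of $\hat s^{(j)}$ whose distance to $\Lambda$ is at least $a/2$.
2. Subtract from each remaining entry its nearest point of $\Lambda$, obtaining a vector $z$.
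3. Set $\hat s^{(j+1)}=w^{-1}\mathsf E_j[\hat{\mathcal T}^c]^+z$.

It then forms $\hat x^{(J)}=\hat s^{(J)}$ and $\hat x^{(j)}=\hat s^{(j)}-w\mathsf E_j\hat s^{(j+1)}$, and clips every entry to $[-1/a,1/a]$.

**Proposition 4.** *Under (2), the matrix $\Phi/2$ is a core with constant $L=(a\eta)^{-O(\ln(1/\eta))}$, where the implied constant depends only on $\delta$.*

*Proof.* We first check the dimensions. Since $n_{j+1}\le(1-\delta)n_j$, we have $n\le n_1/\delta\le\eta^{-10}$ and $\rho n_J\le\eta n_1$. Summing $n_{j+1}\ge\rho n_j-K$ over $j<J$ gives
$$n_1\le(1-\rho)n+\rho n_J+JK\le(\delta+6\eta)n .$$

Let $\mathcal T_j$ be the set of entries of $x^{(j)}$ that are not in $\Lambda$. Call $x$ *good* if none of its entries belongs to the second event in (2), and $\sigma_{\min}(\mathsf E_j[\mathcal T_j^c])\ge\eta/2$ for all $j<J$. Since $\delta+\eta\le1-\rho-2\eta$, Lemma 3 applies to each of the at most $n/K$ copies of $\mathsf F$. Hence $X_1^n$ fails to be good with probability at most
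$$n\big(\eta^{15}+e^{-1/(2\eta)}\big)\le\eta^4 .$$

Fix a good $x$. By (3), $\|s^{(j+1)}\|\le2\sqrt n/a$, so $\|s^{(j)}-x^{(j)}\|\le a/4$. Write $\tau_j=\|\hat s^{(j)}-s^{(j)}\|$ and suppose that $\tau_j<a/4$. Every entry of $\hat s^{(j)}$ then differs from the corresponding entry of $x^{(j)}$ by less than $a/2$. Therefore $\hat{\mathcal T}=\mathcal T_j$, and step 2 subtracts the true entries of $x^{(j)}$. It follows that $z$ is within $\tau_j$ of $w\mathsf E_j[\mathcal T_j^c]s^{(j+1)}$, whence
$$\tau_{j+1}\le\Gamma\tau_j,\qquad \Gamma=\frac{2}{\eta w}.\tag{4}$$

If $\|e\|<a\Gamma^{-J}/4$, induction gives $\tau_j\le\Gamma^{j-1}\|e\|$ for all $j$. Clipping does not increase the error, so
$$\|\hat x-x\|\le2\sum_j\tau_j\le\Gamma^J\|e\|.$$
If $\|e\|\ge a\Gamma^{-J}/4$, clipping alone gives
$$\|\hat x-x\|\le2\sqrt n/a\le\Gamma^{J+1}\|e\|.$$
Thus $x$ is $2\Gamma^{J+1}$-stable for $\Phi/2$. Finally, $\Gamma\le32\eta^{-6}a^{-2}$, and the decoder solves fewer than $J$ least squares problems of size at most $n$. ∎

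### C. A Core with Polynomial Noise Amplification

The cascade identifies the atoms of one layer completely before moving to the next, and pays a factor $\mathrm{poly}(1/\eta)$ per layer. We now let consecutive layers differ only by a factor of two. Early decisions are then sometimes wrong, and the decoder revises them as the interference decreases.

Let $X$ be $B$-regular with $d(X)\le\delta$ and set of atoms $\Lambda$. Fix a large integer $\Delta$ and then a small $\alpha>0$, both depending only on $\delta$ and $B$. Set
$$M=\lceil\eta^{-16}\rceil,\qquad J=\lceil\alpha^{-1}\ln(1/\eta)\rceil,\qquad n_l=\lceil\alpha(1-\alpha)^lM\rceil\quad(0\le l<J).$$
Let $n=\sum_ln_l$ and $m=\lceil\delta n+2\eta M\rceil$. Divide the coordinates into layers of sizes $n_l$, and let $l(i)$ be the layer of coordinate $i$. We observe
$$y=\mathsf G\mathsf Wx+e,\qquad \mathsf W=\operatorname{diag}\big(2^{-l(i)}\big),$$
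where $\mathsf G$ is an $m\times n$ matrix of independent standard normal entries.

A *state* of the decoder is a vector $v\in(\Lambda\cup\{0,*\})^n$. Its *free set* is $\mathcal U=\{i:v_i=*\}$, and we put $\nu=m-|\mathcal U|$. Let $v^\circ$ be $v$ with each $*$ replaced by $0$, and let $y'=y-\mathsf G\mathsf Wv^\circ$. Let $\Pi$ be the projection onto the orthogonal complement of the columns of $\mathsf G_{\mathcal U}$. The state yields an estimate $\hat x$, defined by
$$(\mathsf W\hat x)_{\mathcal U}=\mathsf G_{\mathcal U}^+y',\qquad (\mathsf W\hat x)_{\mathcal U^c}=(\mathsf Wv^\circ)_{\mathcal U^c}+\frac1\nu\mathsf G_{\mathcal U^c}^{\mathsf T}\Pi y' .\tag{5}$$
If ever $\nu\le0$, the decoder stops and returns $0$.

The initial state equals $*$ on the layers $l<\Delta$ and $0$ elsewhere. The decoder runs rounds $k=0,\dots,k_*$, where $k_*=J+\Delta+\lceil3\log_2M\rceil$. In round $k$, the *height* of coordinate $i$ is $b=b(i)=k-l(i)$, and we put $\theta_b=2^{-3b/4}$. The decoder computes (5) and passes to the state
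$$v_i=\begin{cases}0,&b<-\Delta,\\ \text{the atom nearest to }\hat x_i,&b>\Delta\text{ and }\operatorname{dist}(\hat x_i,\Lambda)\le\theta_b,\\ *,&\text{otherwise.}\end{cases}\tag{6}$$
From the last state, it returns $v_i$ outside the free set and the estimate (5) on the free set, with all entries clipped to $[-2Bn,2Bn]$.

**Proposition 5.** *With probability at least $1/2$ over $\mathsf G$, the matrix $\mathsf G\mathsf W/M$ is a core with constant $L=\eta^{-O(1)}$, where the exponent depends only on $\delta$ and $B$.*

*Proof.* See Appendix B. ∎

### D. From a Core to Arbitrary Lengths

A long signal contains some blocks on which the core fails. We repair them with a few additional rows, using two known results. Write $\delta_s(\mathsf R)$ for the least number such that $\big|\|\mathsf Ru\|^2-\|u\|^2\big|\le\delta_s(\mathsf R)\|u\|^2$ for all $s$-sparse $u$.

- Given $P$ vectors and a fixed accuracy, a deterministic polynomial-time algorithm finds a linear map into $O(\ln P)$ dimensions that preserves their norms to that accuracy [20].
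- If $\delta_{13t}(\mathsf R)\le1/7$ and $u$ is $t$-sparse, then $12t$ steps of orthogonal matching pursuit applied to $\mathsf Ru+f$ return $\hat u$ with $\|\hat u-u\|\le C\|f\|$, for an absolute constant $C$. This is the residual bound of [21, Theorem 6.25] combined with the definition of $\delta_{13t}$.

**Proposition 6.** *Given a core with constant $L$ and any $N\ge\eta^{-21}$, one can deterministically compute in time $N^{O(1)}$ a matrix of norm at most $1$ with $N$ columns and at most $(\delta+8\eta)N$ rows. It has a decoder using $N(\eta^{-1}\ln N)^{O(1)}$ operations, for which $X_1^N$ is $O(L/\eta^2)$-stable with probability at least $1-1/N$.*

*Proof.* Write $N=\eta^{-\beta}$ with $\beta\ge21$, and put $t=\lceil2\beta\rceil$ and $Q=t\lceil\eta^{-2}\rceil$. Take a net of sufficiently small constant mesh in the unit sphere of every $13t$-dimensional coordinate subspace of $\mathbb R^Q$. Together these nets have $\eta^{-O(t)}=N^{O(1)}$ points.

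By [20] and the standard net argument [22], we find in time $N^{O(1)}$ a matrix $\mathsf R$ with $\delta_{13t}(\mathsf R)\le1/7$ and $O(t\ln(1/\eta))\le\eta Q$ rows. Splitting a vector into $Q/t$ pieces that are $t$-sparse shows that $\|\mathsf R\|^2\le3\eta^{-2}$.

Divide the signal into groups of $Q$ blocks of length $n$. Measure each block with the core. Within each group, and for each of the $n$ positions, apply $\mathsf R$ to the $Q$ entries at that position. Fewer than $nQ\le6\beta\eta^{-19}\le\eta N$ coordinates are left over, and we measure them directly. The resulting matrix has at most $(\delta+8\eta)N$ rows and norm at most $2/\eta$.

Call a block *bad* if it is not $L$-stable for the core. This property does not depend on the noise. A given group has more than $t$ bad blocks with probability at most
$$\binom Qt\eta^{4t}\le(2e\eta^2)^t\le\eta^t\le N^{-2}.$$
So, with probability at least $1-1/N$, no group does. Assume this event.

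Decode the blocks separately to obtain $\tilde x$. Then $x-\tilde x=u+g$, where $u$ is supported on the bad blocks and $\|g\|\le L\|e\|$. For each group and position, subtract the $\mathsf R$-measurements of $\tilde x$ from the observed ones. This leaves $\mathsf Ru'+(\mathsf Rg'+e')$, where primes denote the corresponding subvectors and $u'$ is $t$-sparse. Orthogonal matching pursuit recovers $u'$ within $C\|\mathsf Rg'+e'\|$.

Adding these estimates to $\tilde x$ leaves a total error of at most
$$\|g\|+C\big(\|\mathsf R\|\,\|g\|+\|e\|\big)=O(L/\eta)\|e\|.$$
Multiplying the matrix by $\eta/2$ completes the proof. ∎

*Proof of Theorems 1 and 2.* If $\delta+\epsilon\ge1$, use the identity matrix. Otherwise take $\eta=\kappa\epsilon$, where $\kappa\le1/8$ is a sufficiently small constant. Theorem 1 follows from Propositions 4 and 6, with the choices of $\Lambda$ and $a$ given after (2). Theorem 2 follows from Propositions 5 and 6, with $\mathsf G$ as the table. ∎

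## VI. Multi-terminal (Distributed) Sensing

Let $U=\mathsf uZ$ and $V=\mathsf vZ$, where $\mathsf u,\mathsf v$ are row vectors and $Z$ is a finite vector of independent nonsingular variables. It is shown in [4] that separate measurements of $U_1^N$ and $V_1^N$ can preserve their joint RID only at rates satisfying
$$R_1\ge d(U|V),\qquad R_2\ge d(V|U),\qquad R_1+R_2\ge d(U,V).\tag{7}$$
The cascade achieves the interior of this region with stable recovery.

**Theorem 7.** *Suppose that the inequalities (7) are strict. There is an $L$ such that, for all large $N$, there are deterministic matrices $\mathsf A_1,\mathsf A_2$ of norm at most $1$, with at most $R_1N$ and $R_2N$ rows, and a joint decoder using $N(\ln N)^{O(1)}$ operations, for which $(U_1^N,V_1^N)$ is $L$-stable for $\operatorname{diag}(\mathsf A_1,\mathsf A_2)$ with probability $1-O(1/N)$.*

*Proof.* By symmetry and by splitting the coordinates into two parts, it suffices to approach the corner $(d(U),d(V|U))$. The source $U$ is nonsingular, so Theorem 1 provides a stable estimate $\hat U_1^N$. (A source of dimension one is measured directly.) Assume $d(V|U)<1$, and choose $\delta\in(0,1)$ slightly larger than $d(V|U)$.

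Let $\mathcal C$ be the set of entries of $Z$ drawn from their continuous parts. By the rank formula [4, Theorem 2], $\mathsf v_{\mathcal C}$ is a multiple of $\mathsf u_{\mathcal C}$ with probability $1-d(V|U)$. On this event $V=f(U)$, where the affine map $f$ is determined by $\mathcal C$ and the discrete entries of $Z$.

There are countably many such maps. Finitely many of them therefore give a list $\Lambda(U)=\{f_1(U),\dots,f_p(U)\}$ with $\mathbb P[V\notin\Lambda(U)]\le\delta+\eta$. For small $a$, with probability at least $1-\eta^{15}$, the distinct points of $\Lambda(U)$ are at least $a$ apart, $|V|\le1/a$, and $\operatorname{dist}(V,\Lambda(U))\notin(0,a)$. We define good blocks as in Proposition 4, using these three conditions on each entry.

Run the cascade decoder with the list $\Lambda(\hat U_i)$ at coordinate $i$. Let $\gamma$ be the Euclidean norm, over a block, of the numbers $\max_h|f_h(\hat U_i)-f_h(U_i)|$. On a good block, the inequality $\tau_j+\gamma<a/4$ again implies $\hat{\mathcal T}=\mathcal T_j$. It also implies that step 2 selects a value $f_h(\hat U_i)$ with $f_h(U_i)=V_i$.

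Hence (4) becomes $\tau_{j+1}\le\Gamma(\tau_j+\gamma)$, and the proof of Proposition 4 bounds the error on a good block by a constant times $\|e\|+\gamma$. The proof of Proposition 6 applies with this bound on $g$. The final error is $O(\|e\|+\|\hat U_1^N-U_1^N\|)=O(\|e\|)$. ∎

## VII. Comparison with Other Measurement Matrices

The next result shows that Theorem 2 is optimal up to its exponent. It also shows that, near the RID, the deterministic matrices of Theorem 1 tolerate far more noise than Gaussian matrices, even if the latter are decoded with unlimited computation.

**Theorem 8.** *Let $X$ be Bernoulli–Gaussian with $d(X)=\delta\in(0,1)$. Fix $\epsilon\in(0,1-\delta)$ and $L\ge1$, and let $m=\lfloor(\delta+\epsilon)N\rfloor$. Suppose that, for some $m\times N$ matrices with $\|\mathsf A\|\le1$ and some decoders, $X_1^N$ is $L$-stable with probability tending to one as $N\to\infty$.*

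1. *In all cases, $L^2\ge(1-\delta)/\epsilon$.*
2. *If $\mathsf A=\mathsf G/\|\mathsf G\|$, where $\mathsf G$ has i.i.d. standard normal entries and is known to the decoder, then*
$$L\ge c(\delta)\exp\Big(\frac{h_2(\delta)}{3\epsilon}\Big)\qquad\text{with } c(\delta)>0.$$

*Proof.* See Appendix C. ∎

## VIII. Conclusion

In this paper, we showed that regular nonsingular sources can be sensed within $\epsilon$ of their RID with block length, decoding cost per coordinate (up to logarithms in $N$) and noise amplification all polynomial in $1/\epsilon$. The exponential sensitivity of Gaussian matrices near the limit can therefore be avoided by design.

A deterministic cascade of Hadamard matrices achieves the same with quasi-polynomial amplification. We have not obtained polynomial amplification from a fully deterministic construction, and our results do not reach the RID of singular sources.

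## Appendix A: Proof of Lemma 3

Let $\mathsf P=\mathsf F\mathsf F^{\mathsf T}$, an orthogonal projection with diagonal entries $\rho$. Any two of the $r$ lines span the plane, so a nontrivial character is trivial on at most one of them. Its sum over $\Omega$ is therefore $-r$ or $q-r$. Hence the off-diagonal entries of $\mathsf P$ are at most $1/q$ in absolute value. By Gershgorin's theorem,
$$\sum_{i\in S}f(i)^2\le(\rho+\eta)\|f\|^2\qquad\text{if } f\in\operatorname{range}\mathsf P\text{ and } |S|\le\eta q.\tag{8}$$

We may assume $p>0$. Let $\omega_i$ be the indicator of $i\in\mathcal T$, and let $\mathsf D=\operatorname{diag}(\omega_i)$. The functions
$$\psi_S=\prod_{i\in S}\frac{\omega_i-p}{\sqrt{p(1-p)}}$$
are orthonormal. Consider a random vector $f=\sum_{|S|\le\eta q}f_S\psi_S$ with values in the range of $\mathsf P$ and with $\mathbb E\|f\|^2=1$. Each coefficient $f_S$ lies in that range, so (8) gives
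$$\lambda:=\sum_S\sum_{i\in S}f_S(i)^2\le\rho+\eta\le1-p-\eta .$$
Conditioning on $\omega_i=1$ and then using the triangle inequality, we obtain
$$\begin{aligned}\mathbb E\|\mathsf Df\|^2&=\sum_i\sum_{S\not\ni i}\Big(\sqrt p\,f_S(i)+\sqrt{1-p}\,f_{S\cup\{i\}}(i)\Big)^2\\&\le\Big(\sqrt{p(1-\lambda)}+\sqrt{(1-p)\lambda}\Big)^2 .\end{aligned}$$
Write $p=\sin^2\phi$ and $\lambda=\sin^2\theta$ with $\phi,\theta\in[0,\pi/2]$. The last expression is $\sin^2(\phi+\theta)$. Moreover,
$$\cos(\phi+\theta)\cos(\phi-\theta)=1-p-\lambda\ge\eta.$$
Hence $\mathbb E\|\mathsf Df\|^2\le1-\eta^2$.

The columns of $(\mathsf{PDP})^j\mathsf P$ lie in the range of $\mathsf P$ and are polynomials of degree at most $j$ in $\omega$. We apply the preceding bound to them for $j=0,\dots,t-1$, where $t=\lfloor\eta q\rfloor+1$. This yields
$$\mathbb E\|\mathsf{PDP}\|^{2t}\le\mathbb E\|(\mathsf{PDP})^t\|_F^2\le K(1-\eta^2)^t .$$
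By Markov's inequality, $\|\mathsf{PDP}\|^2\le1-\eta^2/2$ except with probability at most $K(1-\eta^2/2)^t\le Ke^{-\eta^3q/2}$. In that case,
$$\sigma_{\min}(\mathsf F[\mathcal T^c])^2=1-\|\mathsf{PDP}\|\ge\eta^2/4. \qquad ∎$$

## Appendix B: Proof of Proposition 5

The constants $C,c>0$ below depend only on $\delta$ and $B$, and not on $\Delta$ or $\alpha$. We write $o(1)$ for a quantity that can be made arbitrarily small, uniformly in $k$, by choosing $\Delta$ large, then $\alpha$ small, and then $\eta$ small.

We have $\eta^2\le(1-\alpha)^J\le\eta$ and $(1-\eta)M\le n\le M+J$. Thus $n\le\eta^{-17}$ and $m\le(\delta+3\eta)n$. Put
$$s_k=M\max\{(1-\alpha)^k,\eta\}.$$
A layer $l$ of height $b=k-l$ satisfies
$$n_l\le2\alpha(1-\alpha)^{-b}s_k,\qquad\text{and hence}\qquad n_l\le2^{b/8}s_k\ \text{ for } b\ge0.\tag{9}$$

**1) Typical blocks.** Call an entry *$b$-close* if $0<\operatorname{dist}(x_i,\Lambda)\le2\theta_b$. Call $x$ *typical* if the following conditions hold in every layer $l$:

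- at most $\delta n_l+M^{2/3}$ entries are not atoms;
- the sum of the squared entries is at most $2Bn_l$;
- for every $b\ge1$, at most $C(\theta_bn_l+\ln M)$ entries are $b$-close;
- no entry satisfies $0<\operatorname{dist}(x_i,\Lambda)\le2M^{-4/3}$.

By (1), the last condition fails somewhere with probability $O(M^{-1/3})=O(\eta^{16/3})$. When it holds, the third needs checking only for $b\le2\log_2M$. The Hoeffding, Chebyshev and Chernoff inequalities, respectively, bound the remaining failure probabilities by $\eta^{10}$ in total. So $X_1^n$ is typical with probability at least $1-\eta^5$. Fix a typical $x$.

**2) The reachable states.** In round $k$, call coordinate $i$ *exceptional* for a vector $\hat x$ if $b(i)>\Delta$ and $|\hat x_i-x_i|>\theta_{b(i)}$. Call $\hat x$ *$k$-accurate* if
$$\sum_{i\text{ exceptional}}4^{-l(i)}(\hat x_i-x_i)^2\le4^{-k}s_k/100.\tag{10}$$
Since $4^{-l}\theta_b^2=4^{-k}2^{b/2}$, a $k$-accurate vector has at most $f_b=2^{-b/2}s_k$ exceptional coordinates at height $b$.

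Let $\mathcal V_0$ contain only the initial state. Let $\mathcal V_{k+1}$ be the set of states produced by (6) in round $k$ from $k$-accurate vectors. These sets depend on $x$, but not on $\mathsf G$ or $e$. For a state $v$, put $u=(\mathsf W(x-v^\circ))_{\mathcal U^c}$. We claim that, for every $k$ and every $v\in\mathcal V_k$,
$$\|u\|^2\le4^{-k}s_k,\qquad \nu\ge\delta s_k/2,\qquad \ln|\mathcal V_k|=o(1)s_k.\tag{11}$$
For $k=0$, this follows from $\|u\|^2\le2Bn4^{-\Delta}$ and $|\mathcal U|\le2\alpha\Delta M$.

Now take $v\in\mathcal V_{k+1}$, and measure heights in round $k$. Consider a nonexceptional coordinate of height $b>\Delta$. We have $2\theta_b<1/B$, so $v_i=x_i$ if $x_i$ is an atom. If $x_i$ is neither an atom nor $b$-close, then $v_i=*$.

Only three kinds of coordinates therefore contribute to $\|u\|^2$.

- Those of height less than $-\Delta$ contribute at most $C4^{-k-\Delta}s_k$, by (9) and typicality.
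- An exceptional coordinate with $v_i\ne*$ has $|x_i-v_i|\le2|\hat x_i-x_i|$. By (10), these contribute at most $4^{-k}s_k/25$.
- A nonexceptional $b$-close coordinate of height $b>\Delta$ with $v_i\neq *$ has $|x_i-v_i|\le2\theta_b$. Such coordinates exist only when $2^{b/2}\le M^{8/9}$. By (9) and typicality, they contribute at most
$$C4^{-k}\Big(\sum_{b>\Delta}2^{-3b/4+b/8+b/2}s_k+M^{8/9}\ln M\Big)=o(1)\,4^{-k}s_k .$$

The total is at most $4^{-k-1}s_{k+1}$, because $s_{k+1}\ge(1-\alpha)s_k$. This proves the first claim in (11).

A free coordinate is a non-atom of height greater than $\Delta$, an exceptional coordinate, or a coordinate with $|b|\le\Delta$. We also have $\sum_{l\ge k}n_l\ge M((1-\alpha)^k-\eta)$, which gives $m-\delta\sum_{l<k}n_l\ge\delta s_k$. Consequently,
$$\nu\ge\delta s_k-JM^{2/3}-\sum_{b>\Delta}f_b-2\alpha(2\Delta+1)(1-\alpha)^{-\Delta}s_k=(\delta-o(1))s_k .$$
This proves the second claim.

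Finally, $v$ is determined by the exceptional set and by its values on the exceptional and close coordinates. Each of these values has at most $B+1$ possibilities. By (9), the exceptional set at height $b$ has at most $(e2^{5b/8})^{f_b}$ possibilities. Hence
$$\ln|\mathcal V_{k+1}|\le C\sum_{b>\Delta}\big(b2^{-b/2}+2^{-5b/8}\big)s_k+CJ\ln M=o(1)s_{k+1},$$
which completes the proof of (11).

**3) One round.** Fix $k\le k_*+1$ and $v\in\mathcal V_k$. For a standard normal $m\times j$ matrix with $j\le m$, the bound of [23, Theorem 1.1] reads
$$\mathbb P\big[\sigma_{\min}\le t(\sqrt m-\sqrt{j-1})\big]\le(Ct)^{m-j+1}+e^{-cm}.$$
We apply it with a small constant $t$. Since $\nu\ge\delta\eta M/2$ is much larger than $\sqrt M$, this bound and the usual tail bound for $\|\mathsf G\|$ give
$$\sigma_{\min}(\mathsf G_{\mathcal U})\ge1,\qquad\|\mathsf G\|\le\nu\tag{12}$$
except with probability $Ce^{-c\nu}$. Under (12), the noise changes $\mathsf W\hat x$ by at most $2\|e\|$ in norm.

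For $e=0$, the error $\mathsf W(\hat x-x)$ vanishes if $u=0$. Otherwise, by rotation invariance and the standard law of an inverse Wishart quadratic form, its parts on $\mathcal U$ and on $\mathcal U^c$ satisfy
$$\mathsf G_{\mathcal U}^+\mathsf G_{\mathcal U^c}u\overset{d}{=}\frac{\|u\|}{\chi_{\nu+1}}\,g_{\mathcal U},$$
$$\frac1\nu\mathsf G_{\mathcal U^c}^{\mathsf T}\Pi\mathsf G_{\mathcal U^c}u-u\overset{d}{=}\frac{\chi_\nu\|u\|}{\nu}\,g_{\mathcal U^c}+\Big(\frac{\chi_\nu^2}{\nu}-1-\frac{\chi_\nu\langle u,g_{\mathcal U^c}\rangle}{\nu\|u\|}\Big)u .$$
In each line, $g$ is a standard normal vector independent of the chi variable.

Let $k\le k_*$ and $K_0=\sqrt{8/\delta}$. By (11), (12) and Gaussian concentration, the following holds except with probability $Ce^{-cs_k}$. For all $\|e\|\le2^{-k_*}$, we can write $\mathsf W(\hat x-x)=\xi+\zeta$, where
$$|\xi_i|\le K_02^{-k}|g_i|,\qquad\|\zeta\|\le\|u\|/80+2\|e\|\le2^{-k}\sqrt{s_k}/40 .$$
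An exceptional coordinate has $|\xi_i+\zeta_i|>2^{-k}2^{b(i)/4}$. The left side of (10) is thus at most $4\|\zeta\|^2+4K_0^24^{-k}S$, where
$$S=\sum_{i:\,b(i)>\Delta}g_i^2\,\mathbf 1\big\{|g_i|>2^{b(i)/4}/(2K_0)\big\}.$$

Let $S'$ be the part of this sum over $\mathcal U$, or the part over $\mathcal U^c$. From $\mathbb E[e^{g_i^2/4};|g_i|>t]\le\sqrt2e^{-t^2/4}$ and (9), we get
$$\ln\mathbb Ee^{S'/4}\le\sqrt2\sum_{b>\Delta}2^{b/8}s_k\exp\Big(-\frac{2^{b/2}}{16K_0^2}\Big)=o(1)s_k .$$
Hence $S\le s_k/(800K_0^2)$ except with probability $2e^{-cs_k}$. In that case (10) holds for all $\|e\|\le2^{-k_*}$.

**4) Completing the proof.** By (11), we may take a union bound over all $k\le k_*+1$ and all $v\in\mathcal V_k$. The total failure probability is at most $C(k_*+2)e^{-c\eta M/2}\le\eta^5$. Outside this event, induction shows that the state after round $k$ belongs to $\mathcal V_{k+1}$, simultaneously for all $\|e\|\le2^{-k_*}$.

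In round $k_*$, all heights exceed both $\Delta$ and $3\log_2M$. So $f_b<1$ and $\theta_b<M^{-4/3}$, and no coordinate is exceptional or close. The last state therefore has $u=0$. By (12), the output error is at most $2^J\|e\|$.

When $\|e\|>2^{-k_*}$, clipping bounds the error by $4Bn^{3/2}2^{k_*}\|e\|$. Since $2^{k_*}=\eta^{-O(1)}$, the vector $x$ is $\eta^{-O(1)}$-stable.

The joint probability of failure over $X_1^n$ and $\mathsf G$ is at most $2\eta^5$. By Markov's inequality, with probability at least $1-2\eta$ over $\mathsf G$, the failure probability over $X_1^n$ is at most $\eta^4$. Also $\|\mathsf G\mathsf W\|\le M$ with probability at least $3/4$. Dividing the matrix by $M$ multiplies $L$ by $M$. The decoder solves $O(\ln(1/\eta))$ least squares problems of size $\eta^{-O(1)}$. ∎

## Appendix C: Proof of Theorem 8

Let $\mathcal T$ denote the support of $X_1^N$.

**Part 1.** By averaging, we may take $\mathsf A$ to be deterministic. If $x$ and $x'$ are both $L$-stable, the choice $e=\mathsf A(x'-x)$ gives $\|x-x'\|\le L\|\mathsf A(x-x')\|$.

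Let $\mathcal F$ be the family of sets $S$ with $\sigma_{\min}(\mathsf A_S)\ge1/L$. It is closed under taking subsets. If the stable vectors with support $S$ have positive measure in $\mathbb R^S$, their differences contain a neighborhood of the origin, so $S\in\mathcal F$. Hence $\mathbb P[\mathcal T\in\mathcal F]\to1$.

Let $Y$ be the number of indices $i\notin\mathcal T$ with $\mathcal T\cup\{i\}\in\mathcal F$. By independence,
$$\mathbb EY=\frac{1-\delta}{\delta}\,\mathbb E\big[|\mathcal T|\,\mathbf 1\{\mathcal T\in\mathcal F\}\big]=(1-\delta-o(1))N .$$
If $Y>0$, the projection $\Pi$ onto the orthogonal complement of the columns of $\mathsf A_{\mathcal T}$ has rank $m-|\mathcal T|$. Each index counted by $Y$ gives a column of $\Pi\mathsf A$ of norm at least $1/L$. Thus
$$Y/L^2\le\|\Pi\mathsf A\|_F^2\le m-|\mathcal T|.$$
Since $\mathbb E(m-|\mathcal T|)_+=\epsilon N+o(N)$, the claim follows.

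**Part 2.** Write $\mathsf A=\mathsf M\mathsf Q$, where $\|\mathsf M\|\le1$ and $\mathsf Q$ is distributed as the first $m$ rows of a Haar orthogonal matrix. All entropies below are conditional on $\mathsf G$.

Choose $\zeta=\zeta(\delta)\in(0,1/10)$ with $\zeta\le1-\delta$ and $h_2(3\zeta)\le h_2(\delta)/6$. Put $\sigma=\zeta^3/L$ and
$$Y=\mathsf QX_1^N+\sigma Z,$$
where $Z$ is an independent standard normal vector.

Applied to $\mathsf MY$, the decoder has error at most $2\zeta^3\sqrt N$ with probability tending to one. Estimate $\mathcal T$ by the entries of its output that exceed $\zeta$ in absolute value. A mistake at $i$ requires either $|\hat X_i-X_i|>\zeta$ or $0<|X_i|\le2\zeta$. The expected number of mistakes is therefore at most $(4\zeta^4+2\zeta+o(1))N\le3\zeta N$. By Fano's inequality,
$$I(\mathcal T;Y)\ge N\big(h_2(\delta)-h_2(3\zeta)\big)\ge\tfrac56Nh_2(\delta).\tag{13}$$

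On the other hand, $Y$ has covariance $(\delta+\sigma^2)\mathsf I\preceq\mathsf I$, and it is Gaussian given $\mathcal T$. Hence
$$I(\mathcal T;Y)\le-\tfrac12\mathbb E\ln\det\big(\sigma^2\mathsf I+\mathsf Q_{\mathcal T}\mathsf Q_{\mathcal T}^{\mathsf T}\big).$$
The determinant is always at least $\sigma^{2m}$, so the event $|\mathcal T|>m$ contributes $o(N)$. When $|\mathcal T|=k\le m$, the determinant is at least $\sigma^{2(m-k)}\det(\mathsf Q_{\mathcal T}^{\mathsf T}\mathsf Q_{\mathcal T})$.

The last factor is distributed as a ratio of two $k\times k$ Wishart determinants, with $m$ and $N$ degrees of freedom. By the Bartlett decomposition and $m\ge k$, its expected logarithm is
$$\sum_{j=0}^{k-1}\big(\mathbb E\ln\chi^2_{m-j}-\mathbb E\ln\chi^2_{N-j}\big)\ge-\ln\binom Nk-O(\ln N).$$
Since $\mathbb E\ln\binom N{|\mathcal T|}\le H(\mathcal T)=Nh_2(\delta)$, we obtain
$$I(\mathcal T;Y)\le\epsilon N\ln(1/\sigma)+\tfrac12Nh_2(\delta)+o(N).$$
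Comparing this with (13) gives $\epsilon\ln(L/\zeta^3)\ge h_2(\delta)/3$, as claimed. ∎

## References

[1] A. Rényi, "On the dimension and entropy of probability distributions," *Acta Math. Acad. Sci. Hungar.*, vol. 10, 1959.

[2] Y. Wu and S. Verdú, "Rényi information dimension: Fundamental limits of almost lossless analog compression," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[3] Y. Wu and S. Verdú, "Optimal phase transitions in compressed sensing," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[4] S. Haghighatshoar and E. Abbe, "Polarization of the Rényi information dimension with applications to compressed sensing," arXiv:1301.6388.

[5] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[6] V. Guruswami and P. Xia, "Polar codes: Speed of polarization and polynomial gap to capacity," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

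[7] S. H. Hassani, K. Alishahi, and R. Urbanke, "Finite-length scaling for polar codes," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[8] F. Krzakala, M. Mézard, F. Sausset, Y. F. Sun, and L. Zdeborová, "Statistical-physics-based reconstruction in compressed sensing," *Phys. Rev. X*, vol. 2, 2012.

[9] D. L. Donoho, A. Javanmard, and A. Montanari, "Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[10] L. Li, H. Mahdavifar, and I. Kang, "A structured construction of optimal measurement matrix for noiseless compressed sensing via analog polarization," arXiv:1212.5577.

[11] S. Yuan, L. Yao, Y. Li, H. Zhang, J. Wang, W. Tong, and Z. Ma, "Achieving the fundamental limit of lossless analog compression via polarization," arXiv:2312.06200.

[12] A. K. Fletcher, S. Rangan, and V. K. Goyal, "Ranked sparse signal support detection," arXiv:1110.6188.

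[13] A. Joseph and A. R. Barron, "Fast sparse superposition codes have near exponential error probability for $R<\mathcal C$," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[14] M. Luby, M. Mitzenmacher, A. Shokrollahi, and D. Spielman, "Efficient erasure correcting codes," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

[15] G. D. Forney, *Concatenated Codes*. MIT Press, 1966.

[16] J. A. Tropp, "On the linear independence of spikes and sines," *J. Fourier Anal. Appl.*, vol. 14, 2008.

[17] M. Haikin, R. Zamir, and M. Gavish, "Random subsets of structured deterministic frames have MANOVA spectra," *Proc. Natl. Acad. Sci. USA*, vol. 114, 2017.

[18] D. Kunisky, "Generic MANOVA limit theorems for products of projections," arXiv:2301.09543.

[19] J. F. Dillon, "Elementary Hadamard difference sets," Ph.D. dissertation, University of Maryland, 1974.

[20] L. Engebretsen, P. Indyk, and R. O'Donnell, "Derandomized dimensionality reduction with applications," in *Proc. ACM-SIAM SODA*, 2002.

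[21] S. Foucart and H. Rauhut, *A Mathematical Introduction to Compressive Sensing*. Birkhäuser, 2013.

[22] R. Baraniuk, M. Davenport, R. DeVore, and M. Wakin, "A simple proof of the restricted isometry property for random matrices," *Constr. Approx.*, vol. 28, 2008.

[23] M. Rudelson and R. Vershynin, "Smallest singular value of a random rectangular matrix," *Comm. Pure Appl. Math.*, vol. 62, 2009.
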